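\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\sA}{\mathsf A}\newcommand{\sS}{\mathsf S}
\newcommand{\sU}{\mathsf U}\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}\newcommand{\sZ}{\mathsf Z}

\begin{document}
\title{Moment Bounds for the Smoluchowski Equation\\ at the Critical Coagulation Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the discrete Smoluchowski equation with diffusion in $\R^d$. Suppose that $\alpha(n,m)\le C(n+m)(d(n)+d(m))$, and that the diffusion rate $d(\cdot)$ is bounded and changes by a bounded factor on each dyadic range of masses. We show that, in every dimension and for data with all moments finite, the weak solution is unique, conserves mass, and has all its moments bounded in $L^1\cap L^\infty$ on finite time intervals. The rate $d(\cdot)$ need not be monotone or bounded below. The growth condition is sharp: if $d\ge2$, $d(n)=n^{-b}$, $a,b>0$ and $a+b>1$, we construct a kernel $\alpha(n,m)\le n^a+m^a$ and smooth data for which the mass density blows up in finite time.
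\end{abstract}

\section{Introduction}

The densities $f_n:\R^d\times[0,\infty)\to[0,\infty)$ of diffusing and coagulating particles of mass $n\in\mathbb N$ are governed by
\begin{equation}\label{smol}
\partial_tf_n=d(n)\Delta f_n+Q_n,\qquad Q_n=Q_n^+-Q_n^-,
\end{equation}
where, for a symmetric kernel $\alpha\ge0$,
\[
Q_n^+=\sum_{m<n}\alpha(m,n-m)f_mf_{n-m},\qquad Q_n^-=2f_n\sum_m\alpha(n,m)f_m .
\]
Following Hammond and Rezakhanlou \cite{HR}, we call $f$ a \emph{weak solution} if $Q_n^\pm\in L^1(\R^d\times[0,T])$ for all $n$ and $T$, and each equation holds in Duhamel form with data $f_n^0$. The moments are $X_p=\sum_nn^pf_n$, and the total mass is $I(t)=\int X_1\,dx$. Since $\sum_{n\le N}nQ_n\le0$, we always have $I(t)\le I(0)$.

In the spatially homogeneous case, $\alpha(n,m)\le C(n+m)$ is enough for the propagation of moments; see \cite{BC}. With diffusion, the main result of \cite{HR} bounds all moments in $L^1\cap L^\infty$ when
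\begin{equation}\label{littleo}
\alpha(n,m)=o\big((n+m)(d(n)+d(m))\big)
\end{equation}
and $d(\cdot)$ is non-increasing with polynomial upper and lower bounds. That paper also proves mass conservation for linear kernels when $d(\cdot)$ is non-increasing and uniformly positive. Rezakhanlou \cite{R} kept \eqref{littleo} and replaced monotonicity by a control on the total increase of $d(\cdot)$. Norris \cite{N2} treated non-increasing rates under growth conditions that involve $d(n)^{d/2}$.

A second line of work uses duality. Ca\~nizo, Desvillettes and Fellner \cite{CDF1,CDF2} proved mass conservation for classes of sublinear kernels. Breden, Desvillettes and Fellner \cite{BDF} proved smoothness for sublinear kernels when $d(n)$ has a positive limit, and recorded the case $\alpha=n+m$ as open. The closest result to ours is due to Bouton \cite{B}, who works in a bounded domain, allows fragmentation, and assumes only that $d(\cdot)$ is bounded above and below. He obtains global smooth solutions for $\alpha\le C(n+m)$ in dimension $d\le2$. In dimensions three and four he requires $\alpha\le Cnm(n+m)^{-2-\eta}$ for some $\eta>0$.

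We reach the critical rate in every dimension, allowing $d(n)\to0$, and we show that one cannot go further. Our hypotheses are these.

\medskip\noindent{\bf Assumption 1.1} We have $d_*:=\sup_nd(n)<\infty$ and
\[
\alpha(n,m)\le C_0(n+m)\big(d(n)+d(m)\big).
\]
{\bf Assumption 1.2} The rates are positive, and $C_1^{-1}\le d(m)/d(n)\le C_1$ whenever $n\le m\le2n$.

\begin{definition}
A solution is \emph{regular} on $[0,T]$ if, for every $p$,
\begin{equation}\label{reg}
\sum_nn^p\sup_{t\le T}\big(\|f_n(t)\|_{L^1}+\|f_n(t)\|_{L^\infty}\big)<\infty .
\end{equation}
Nonnegative data $f^0$ are \emph{admissible} if they satisfy \eqref{reg} with $T=0$.
\end{definition}

\begin{theorem}\label{th1}{\bf(Moment bounds and uniqueness)}
Let $d\ge1$, let Assumptions 1.1 and 1.2 hold, and let $f^0$ be admissible. Then \eqref{smol} has exactly one weak solution, and it is regular on $[0,T]$ for every $T$. In particular, $X_p\in L^\infty(\R^d\times[0,T])\cap L^\infty(0,T;L^1(\R^d))$ for all $p$.
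\end{theorem}

\begin{theorem}\label{th2}{\bf(Conservation of mass)}
Under Assumption 1.1 alone, every weak solution with $X_1(\cdot,0)\in L^1\cap L^\infty$ satisfies $I(t)=I(0)$ for all $t$.
\end{theorem}

\begin{theorem}\label{th3}{\bf(Blow-up)}
Let $d\ge2$, $a,b>0$, $a+b>1$ and $d(n)=n^{-b}$. There are a kernel $0\le\alpha(n,m)\le n^a+m^a$, smooth admissible data, a weak solution and a time $T^*\le1$ such that $X_1\notin L^\infty(\R^d\times[0,T^*])$ and
\[
\sup_{t\le T^*}\int X_p(x,t)\,dx=\infty\quad\text{for every }p>1+bd/2 .
\]
\end{theorem}

\noindent{\bf Remark 1.1} If $d(n)\asymp n^{-b}$ and $\alpha\le C(n^a+m^a)$ with $a+b\le1$, both assumptions hold. So for $d\ge2$ and $a,b>0$, \emph{the moment bounds hold for all such coefficients if and only if $a+b\le1$}. Remark 1.2 of \cite{HR} gave the range $a+b<1$. The blow-up is caused by diffusion, since we may take $a<1$.

\medskip\noindent{\bf Remark 1.2} Both assumptions also hold if $\alpha\le C(n+m)$ and $d(\cdot)$ is any sequence bounded above and below. For pure coagulation in $\R^d$, this settles the case left open in \cite{BDF} and removes the restriction on the dimension in \cite{B}.

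\medskip\noindent{\bf Remark 1.3} We do not treat boundaries or fragmentation. Assumption 1.2 excludes monotone rates with arbitrarily large sudden drops, which \cite{HR} allows under \eqref{littleo}; for these we prove only Theorem \ref{th2}. We do not decide whether mass can be lost when $a\le1<a+b$.

\medskip
The proof of Theorem \ref{th1} studies the potential $W$ defined in \eqref{W}. It is related to the Newtonian potential used in \cite{HR}, and its H\"older continuity for uniformly positive diffusion rates underlies \cite{FMT,BDD,B}. Here the equation for $W$ is degenerate, and Theorem \ref{th3} shows that regularity must depend on the kernel. The new step is Proposition \ref{spread}, on the propagation of smallness of $W$. The proof of Theorem \ref{th3} builds a finite reaction network that reproduces its input on a smaller scale. Such self-replication is in the spirit of Tao \cite{T}; for blow-up in finite systems with mass control, see \cite{PS}.

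\section{The tracer particle and its test functions}

Assumptions 1.1 and 1.2 are in force in Sections 2--5. Unless we say otherwise, $c$ and $C$ depend only on $d,d_*,C_0,C_1$. For a regular solution, put
\begin{equation}\label{W}
\rho=X_1,\qquad\sigma=\sum_nnd(n)f_n,\qquad W(x,t)=\int_0^t\sigma(x,s)\,ds .
\end{equation}
From $\partial_t\rho=\Delta\sigma$ we get $\Delta W=\rho-\rho^0$. Thus $\partial_tW\le d_*(\Delta W+\rho^0)$, and
\begin{equation}\label{Wbd}
0\le W(\cdot,t)\le d_*\int_0^te^{sd_*\Delta}\rho^0\,ds\le d_*t\|\rho^0\|_\infty .
\end{equation}

The lemmas of this section and the next are local. They concern \emph{bounded solutions}, meaning solutions on $\R^d\times[0,T]$ with $d\ge3$ and $\sum n^p\|f_n\|_\infty<\infty$ for all $p$. A regular solution in dimension $d\le2$ becomes a bounded solution on $\R^3$ when dummy variables are added. The rescaling $f_n\mapsto r^2f_n(x_0+rx,r^2t)$ preserves \eqref{smol} and the values of $W$. We set
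\[
\e=\|\rho^0\|_\infty,\qquad v=W+\e|x|^2/(2d),
\]
so that $v\ge0$, $\partial_tv=\sigma$ and $\rho\le\Delta v\le\rho+\e$.

The mass-weighted tracer particle of \cite{HR} has space-time generator
\[
\cL=\partial_t+d(n)\Delta+\cJ,\qquad \cJ\Psi_n=2\sum_m\alpha(n,m)f_m(\Psi_{n+m}-\Psi_n).
\]
We need only the identity
\begin{equation}\label{id}
\Big[\int\sum_nnf_n\Psi_n\,dx\Big]_{t=0}^{t=T}=\int_0^T\!\!\int\sum_nnf_n\,\cL\Psi_n\,dx\,dt .
\end{equation}
It follows from \eqref{smol} by mollification, for $\Psi_n$ supported in a fixed ball and such that the $L^1$ norms of $\Psi_n$, $\partial_t\Psi_n$ and $\Delta\Psi_n$ grow polynomially in $n$.

Let $\bar d(2^j)=C_1^2d(2^j)$, and let $\log\bar d$ be affine in $\log n$ between powers of two. For some $K=K(C_1)\ge1$,
\[
\omega_n:=d(n)/\bar d(n)\in[1/K,1],\qquad|\log\bar d(n)-\log\bar d(m)|\le K|\log n-\log m| .
\]
Our test functions depend on $n$ and $t$ through $\tau_n=\bar d(n)(T-t)$, the squared distance that the particle can still travel. The next lemma says that, where $v$ is small, a weight depending on $v$ absorbs the effect of coagulation.

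\begin{lemma}\label{weight}
Let $v\le\eta$ on $B_1\times[0,T]$ and $0<\delta\le1/2$. Let $G(x,\tau)\ge0$ satisfy $|\tau\partial_\tau G|\le\kappa G$, where $\kappa\ge1$. Put $G_n=G(x,\tau_n)$ and
\[
E_n^\pm=\Big(-\partial_\tau G+\omega_n\big(\Delta G\pm\delta|\nabla G|^2/G\big)\Big)(x,\tau_n).
\]
The following hold pointwise on $B_1\times[0,T]$.

(i) If $\kappa\eta\le c\delta$, there is $\Phi=\Phi(v)\in[1,3/2]$ with $\cL(\Phi G_n)\ge\bar d(n)\Phi E_n^-$.

(ii) If $\kappa=1$ and $\eta\le c\delta$, there is $\Phi=\Phi(v)\in[1/2,1]$ with
\[
\sum_nnf_n\cL(\Phi G_n)\le\sum_nnf_n\bar d(n)\Phi E_n^+ .
\]
\end{lemma}

\begin{proof}
The ratio $G_{n+m}/G_n$ lies between $(1+m/n)^{\mp K\kappa}$. Since $(n+m)\min(1,K\kappa m/n)\le2K\kappa m$, Assumption 1.1 gives
\begin{equation}\label{j1}
\cJ G_n\ge-C\kappa(\sigma+d(n)\rho)G_n .
\end{equation}
If $\kappa=1$ and $m\le n$, then $(n+m)G_{n+m}-nG_n-mG_m\le CmG_n$. By symmetry,
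\begin{equation}\label{j2}
\sum_nnf_n\cJ G_n\le C\sum_nnf_n(\sigma+d(n)\rho)G_n .
\end{equation}
Take $\Phi=1\pm\lambda(v+v^2/(2\eta))$, with the upper sign for (i). Then $\lambda\le\pm\Phi'\le2\lambda$ and $\pm\Phi''=\lambda/\eta$. We have
\begin{multline*}
(\partial_t+d(n)\Delta)(\Phi G_n)=\Phi(\partial_t+d(n)\Delta)G_n+\Phi'(\sigma+d(n)\Delta v)G_n\\
+d(n)\big(\Phi''|\nabla v|^2G_n+2\Phi'\nabla v\cdot\nabla G_n\big).
\end{multline*}
As $\Delta v\ge\rho$, the second term dominates \eqref{j1} or \eqref{j2} if $\lambda=C\kappa$ with $C$ large. The last term, multiplied by $\pm1$, is at least $-4\lambda\eta\,d(n)|\nabla G_n|^2/G_n$. Both claims follow when $8\lambda\eta\le\delta$.
\end{proof}

\section{Propagation of smallness}

We begin with a barrier estimate of Krylov--Safonov type.

\begin{lemma}\label{holder}
There are $\gamma,\eta_0\in(0,1)$ such that, if $\e\le1$ and $v\le\eta_0$ on $B_1\times[0,T]$, then
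\begin{equation}\label{riesz}
\int_{B_{1/2}}\rho(x,T)|x|^{2-d-\gamma}dx\le C .
\end{equation}
Moreover, for $r\le1/2$,
\begin{equation}\label{mean}
r^{-d}\int_{B_r}W(x,T)\,dx\le C\big(W(0,T)+r^\gamma\big).
\end{equation}
\end{lemma}

\begin{proof}
We first find a bounded Lipschitz function $y(s)$ such that
\begin{equation}\label{ode}
y/s\ge\omega H+1\ \text{ for all }\omega\in[1/K,1],\quad\text{where }H=(d-2)(1+2y)+4sy' .
\end{equation}
On $[0,s_0]$, with $s_0=1/(4d)$, take $y=2ds$; there $0\le H\le2d-2$. For $s>s_0$ it suffices that $H\le-K(1+y^-/s)$. This holds along the solution of $y'=-N(1+y^-)$ if $N$ is large. We follow that solution until a point $s_1\ge K$ at which $y\le-K-1$, and then keep $y$ constant. For $s>s_1$ we have $H\le1-2y^-\le-K-y^-$, so the inequality persists.

With $s=\tau/|x|^2$, define
\[
P(x,\tau)=|x|^{2-d-\gamma}\exp\Big(\gamma\int_0^sy(s')\frac{ds'}{s'}\Big)\le C|x|^{2-d-\gamma}.
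\]
Direct computation gives $|x||\nabla P|\le CP$ and
\[
|x|^2\partial_\tau P=\gamma(y/s)P,\qquad|x|^2\Delta P=\gamma\big(H+\gamma(1+2y)^2\big)P .
\]
Choose $\gamma$ small, and then $\delta$ small. By \eqref{ode}, we get $|\tau\partial_\tau P|\le P$ and $\partial_\tau P\ge\omega(\Delta P+\delta|\nabla P|^2/P)$. For $s>s_1$, $P$ is a multiple of $|x|^{2-d-\gamma}s^{\gamma y(s_1)}$. Since $y(s_1)<-1$, both $\partial_\tau P$ and $D^2P$ are locally integrable in $(x,\tau)$, and $\Delta P$ has no atom at $x=0$.

Let $\chi$ be a smooth cutoff supported in $B_1$ and equal to $1$ on $B_{1/2}$. Apply Lemma \ref{weight}(ii) to $G=\chi^2P$. We have $E_n^+\le0$ on $B_{1/2}$ and $E_n^+\le C$ elsewhere. By \eqref{id}, the integral in \eqref{riesz} is at most $C\e+C\int_{B_1}W(x,T)dx\le C$. Finally, by Green's formula, the mean of $v(\cdot,T)$ over $B_r$ exceeds $v(0,T)$ by at most $C\int_{B_r}|x|^{2-d}(\rho+\e)dx\le Cr^\gamma$.
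\end{proof}

Consider a sequence of bounded solutions $f^k$ on $[0,T_k]$. We say that it \emph{vanishes at} $x_0$ if $\e_k\to0$ and $W^k(x_0,T_k)\to0$. We put
\[
M(s)=\limsup_{k\to\infty}\ \sup_{B_s}W^k(\cdot,T_k).
\]

\begin{lemma}\label{half}
There is $\eta_1>0$ such that, if the sequence vanishes at $0$ and $M(1)<\eta_1$, then $M(1/2)=0$.
\end{lemma}

\begin{proof}
The main claim is that, for $M(1)<\eta<\eta_1$ and $0<\ell\le1/8$,
\begin{equation}\label{quad}
M(1-2\ell)\le C\ell^{-d-2}\eta^2 .
\end{equation}
Put $h=A\eta$, where $A$ is a large constant fixed below. We may assume that $\ell\ge h$, since \eqref{quad} is otherwise trivial. For large $k$ we have $v^k\le\eta$ on $B_1\times[0,T_k]$; we now drop the index $k$. Write $\sigma=\sigma_{\rm slow}+\sigma_{\rm fast}$, where the two parts collect the terms with $\tau_n<h$ and $\tau_n\ge h$.

\smallskip\noindent{\bf Step 1.} \emph{Slow particles rarely enter $B_{1-\ell}$.} Take $\chi$ supported in $B_1$ and equal to $1$ on $B_{1-\ell}$, with $|\nabla\chi|^2+|\Delta\chi|\le C\ell^{-2}$. Apply Lemma \ref{weight}(ii) to $G=\chi^2\min(\tau,h)$ with $\delta=1/2$. This function vanishes at $\tau=0$, and $E_n^+\le-\chi^2\one(\tau_n<h)+Ch\ell^{-2}$. So \eqref{id} yields
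\begin{equation}\label{slow}
\int_0^T\!\!\int_{B_{1-\ell}}\sigma_{\rm slow}\le C\e+Ch\ell^{-2}\eta .
\end{equation}

\noindent{\bf Step 2.} \emph{Fast particles would reach the origin.} Fix $r<1/2$. Let $\varrho(x)$ be smooth and equal to $|x|$ outside $B_r$, with $r/2\le\varrho\le r$, $|\nabla\varrho|\le C$ and $|D^2\varrho|\le C/r$ inside. Put
\[
u=2K/h,\qquad R(\tau)=\min(1,\sqrt{\tau/h}),\qquad z=\varrho(x)/R(\tau).
\]
We may assume that $h\le1$ and $u\ge d$, by taking $\eta_1$ small. Let $F=z^{2-d}e^{u(1-z)}$ where $z<1$, and $F=1$ elsewhere. Let $G=F^{1/(1-\delta)}$, where $(d-2)\delta/(1-\delta)=\gamma/2$.

We have $|\tau\partial_\tau G|\le2uG$ and $2u\eta=4K/A$. Hence Lemma \ref{weight}(i) applies once $A$ is large. On $\{z<1\}$,
\[
E_n^-=\frac{G}{(1-\delta)F}\big(-\partial_\tau F+\omega_n\Delta F\big),\qquad|\partial_\tau F|\le\frac{uF}{hR^2}.
\]
If also $|x|\ge r$, then $\Delta F=(u^2+(d-3)u/z)F/R^2\ge u^2F/R^2$, and so $E_n^-\ge1$. If $|x|<r$, then $R\ge r/2$, and so $E_n^-\ge-C_hr^{-2}G\ge-C_hr^{-d-\gamma/2}$.

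Let $\Theta$ be smooth and convex, with $\Theta=0$ on $[0,2]$ and $\Theta'=1$ on $[3,\infty)$. The function $\Psi_n=\Theta(\Phi G_n)$ vanishes near $\{z\ge1\}$, and in particular near $\partial B_1$ and at $t=T$. We extend it by zero outside $B_1$. By convexity, $\cL\Psi_n\ge\Theta'(\Phi G_n)\cL(\Phi G_n)$. Where $\tau_n\ge h$ and $|x|\le1-\ell$, we have $\Phi G_n\ge e^{u\ell}\ge3$, so $\Theta'=1$. The left side of \eqref{id} is nonpositive. Together with \eqref{mean}, this gives
\[
\int_0^T\!\!\int_{B_{1-\ell}}\sigma_{\rm fast}\le C_hr^{-d-\gamma/2}\int_{B_r}W(x,T)\,dx\le C_h\big(r^{-\gamma/2}W(0,T)+r^{\gamma/2}\big).
\]
The right side tends to zero if we send $k\to\infty$ and then $r\to0$.

\smallskip\noindent{\bf Final Step.} By \eqref{slow} and Step 2, $\limsup_k\int_{B_{1-\ell}}v^k(x,T_k)dx\le C\ell^{-2}\eta^2$. Since $v^k$ is subharmonic, \eqref{quad} follows. Now put $s_j=\frac12+2^{-j-1}$. Rescaling \eqref{quad} gives $M(s_{j+1})\le C2^{(d+2)j}M(s_j)^2$. As in De Giorgi's iteration, this forces $M(s_j)\to0$ if $\eta_1$ is small.
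\end{proof}

\begin{proposition}\label{spread}
If, in addition to the hypotheses of Lemma \ref{half}, the functions $W^k$ are uniformly bounded, then $M\equiv0$.
\end{proposition}

\begin{proof}
By Hadamard's three-spheres theorem, $\sup_{B_s}v^k(\cdot,T_k)$ is a convex function of $s^{2-d}$. So is the finite function $M$, which is therefore continuous on $(0,\infty)$. Suppose that $s_0=\sup\{s:M(s)=0\}$ is finite. Then $s_0\ge1/2$, and $M(s_0+\ell)<\eta_1$ for some $\ell>0$. The sequence vanishes at each $y\in B_{s_0}$. By Lemma \ref{half}, applied on $B_\ell(y)$, we have $W^k(\cdot,T_k)\to0$ uniformly on $B_{\ell/2}(y)$. Finitely many such balls cover $B_{s_0+\ell/4}$, contradicting the definition of $s_0$.
\end{proof}

\begin{proposition}\label{tail}
Let $d\ge1$, and let $f$ be regular on $[0,T]$ for every $T<T^*$, where $T^*<\infty$. Then $V_t(x)=\int_t^{T^*}\sigma(x,s)ds$ tends to zero uniformly in $x$ as $t\uparrow T^*$.
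\end{proposition}

\begin{proof}
By \eqref{Wbd}, $V_0$ is bounded and tends to zero at infinity. Also, $V_t$ decreases to zero pointwise. If the convergence is not uniform, there are $x_0$ and $\eta\in(0,\eta_1)$ with $\sup_{B_r(x_0)}V_t>\eta$ for all $r>0$ and $t<T^*$.

Take $t_k\uparrow T^*$, and then $r_k>0$ with $r_k^2\|\rho(t_k)\|_\infty\to0$. By continuity, there is $t_k'\in(t_k,T^*)$ with $\sup_{B_{r_k}(x_0)}\int_{t_k}^{t_k'}\sigma\,ds=\eta$. Restrict $f$ to $[t_k,t_k']$ and rescale by $r_k$ about $x_0$. The resulting sequence vanishes at the origin, has uniformly bounded potentials, and has $M(1)=\eta$. This contradicts Proposition \ref{spread}.
\end{proof}

\section{Moment bounds under Assumptions 1.1 and 1.2}

\begin{lemma}\label{epsreg}
Let $d\ge1$. There is $\eta_2>0$ with the following property. If $f$ is regular on $[0,T]$ and $W\le\eta_2$, then each sum in \eqref{reg} is bounded in terms of $p$, an upper bound for $T$, the corresponding sums for the data, and $d,d_*,C_0,C_1$.
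\end{lemma}

\begin{proof}
Constants in this proof may depend on the quantities just listed. The interpolation in Step 3 follows ideas in \cite{FMT} and \cite{HR}.

\smallskip\noindent{\bf Step 1.} Let $d'=\max(d,3)$ and $2\eta_2\le\eta_0$. Choose $r_0$ with $r_0^2\|\rho^0\|_\infty\le\eta_2$. Rescale by $r_0$ about an arbitrary point, and apply \eqref{riesz} in $\R^{d'}$ with an arbitrary final time. The heat kernel at time $\xi$ is at most $C\xi^{-1+\gamma/2}|x|^{2-d'-\gamma}$, and has Gaussian tails. Hence
\begin{equation}\label{morrey}
e^{\xi\Delta}\rho(t)\le C\xi^{-1+\gamma/2},\qquad0<\xi\le d_*,\quad t\le T .
\end{equation}

\noindent{\bf Step 2.} For $p\ge1$, the argument for \eqref{j2} gives
\begin{equation}\label{mom}
\sum_nn^pQ_n\le\lambda_p\sum_nn^pf_n(\sigma+d(n)\rho),
\end{equation}
where $\lambda_p$ depends only on $p$ and $C_0$. If $\lambda_p\eta_2\le1/2$, then
\[
\frac d{dt}\int X_p(1-\lambda_pW)\,dx\le\lambda_pd_*\|\rho^0\|_\infty\int X_p\,dx ,
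\]
and Gronwall's inequality bounds $\sup_t\int X_p\,dx$.

\smallskip\noindent{\bf Step 3.} Let $q\ge3$ and $p=p(q)=2d(q+K+1)/\gamma$. We show that a bound on $\sup_t\int X_p\,dx$ gives a bound on the finite quantity
\[
\Gamma=1+\sup_nn^q\|f_n\|_{L^\infty(\R^d\times[0,T])}.
\]
Since $\alpha(m,n-m)\le Cn$, we have $Q_n^+\le C_q\Gamma^2n^{1-q}$ with $C_q\ge1$. Put $s=(2C_qn\Gamma)^{-1}$ and $\xi=d(n)s$. For $t>s$, Duhamel's formula gives
\[
f_n(t)\le e^{\xi\Delta}f_n(t-s)+\tfrac12\Gamma n^{-q}.
\]
For $t\le s$, the same holds with first term $\|f_n^0\|_\infty$. Now $e^{\xi\Delta}f_n$ is bounded both by \eqref{morrey} and by $C\xi^{-d/2}n^{-p}$. Take the geometric mean with weight $\gamma/(2d)$ on the second bound. Since $\xi^{-1}\le Cn^{K+1}\Gamma$, we find
\[
e^{\xi\Delta}f_n\le C\xi^{-1+\gamma/4}n^{-q-K-1}\le C\Gamma^{1-\gamma/4}n^{-q}.
\]
Thus $\Gamma\le C+C\Gamma^{1-\gamma/4}+\Gamma/2$, which bounds $\Gamma$.

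\smallskip\noindent{\bf Final Step.} Choose $\eta_2$ so that Step 2 applies to $p(3)$. Step 3 with $q=3$ then bounds $\rho$, and hence $\sigma$. Now \eqref{mom} and Gronwall's inequality bound $\int X_p\,dx$ for every $p$, so Step 3 applies to every $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}: existence and bounds]
Replace $\alpha$ by $\alpha\one(n+m\le N)$. Only finitely many species then react, and the solution is global and regular, since each $f_n$ is bounded by induction on $n$. By \eqref{Wbd} and Lemma \ref{epsreg}, the sums \eqref{reg} are bounded uniformly in $N$ for $T=T_0:=\eta_2/(d_*\|\rho^0\|_\infty)$. For each $n$, the Duhamel integrals have uniformly bounded sources and are therefore equicontinuous. A subsequence thus converges to a regular solution of \eqref{smol} on $[0,T_0]$.

Continue this solution to a maximal time $T^*$, and suppose that $T^*<\infty$. By Proposition \ref{tail}, $V_{t_0}\le\eta_2$ for some $t_0<T^*$. Lemma \ref{epsreg}, started at $t_0$, bounds $\rho$ on $[t_0,T^*)$. The local existence time is then bounded below, so the solution extends past $T^*$. This is a contradiction.
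\end{proof}

\section{Uniqueness}

We adapt the arguments of \cite{BC,HR} so that, as in \cite{N1}, only one of the two solutions needs moment bounds.

\begin{proof}[Proof of Theorem \ref{th1}: uniqueness]
Let $g$ be the regular solution, let $f$ be a weak solution with the same data, and put $e_n=g_n-f_n$. We have $g_mg_l-f_mf_l\le e_m^+g_l+g_me_l^+$. On $\{e_n>0\}$ we also have $f_nf_m-g_ng_m\le g_ne_m^--e_n^+g_m$. Apply Kato's inequality to each $e_n^+$ and sum with weight $n$. The sums converge absolutely, because $e_n^+\le g_n$ and $f$ has finite mass. The quantity $Z(t)=\sum n\int e_n^+dx$ satisfies
\[
Z(t)\le2\int_0^t\!\!\int\sum_{n,m}\alpha(n,m)\,mg_m|e_n|\le C\|X_2(g)\|_\infty\int_0^t\sum_nn\int|e_n| ,
\]
where we used $\alpha\le Cnm$. The mass of $g$ is constant and that of $f$ cannot exceed it, so $\sum n\int|e_n|\le2Z$. Gronwall's inequality gives $Z=0$, and hence $f=g$.
\end{proof}

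\section{Mass conservation}

\begin{proof}[Proof of Theorem \ref{th2}]
We first recall the $L^2$ estimate of \cite{CDF1}. Let $\rho_N,\sigma_N,W_N$ be the quantities \eqref{W}, with the sums restricted to $n\le N$ and then mollified in $x$. We have $\rho_N\le\|\rho^0\|_\infty+\Delta W_N$. Multiplying by $\sigma_N=\partial_tW_N$ and integrating gives
\[
\int_0^T\!\!\int\rho_N\sigma_N\le d_*T\|\rho^0\|_\infty I(0).
\]
By Fatou's lemma, $\rho\sigma\in L^1(\R^d\times[0,T])$. By Assumption 1.1, the function $\sum_{n,m}\min(n,m)\alpha(n,m)f_nf_m\le4C_0\rho\sigma$ is then integrable too.

Let $\phi(n)=\min(n,L)$. Test \eqref{smol} against $\phi(n)\one(n\le N)$ and send $N\to\infty$. Dominated convergence gives
\[
\Big[\int\sum_n\phi(n)f_n\,dx\Big]_0^T=-\int_0^T\!\!\int\sum_{n,m}\big(\phi(n)+\phi(m)-\phi(n+m)\big)\alpha(n,m)f_nf_m .
\]
The factor in parentheses lies between $0$ and $\min(n,m)\one(n+m>L)$. Sending $L\to\infty$ gives $I(T)=I(0)$.
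\end{proof}

\section{Blow-up when $a+b>1$}

We may assume that $a\le1$. Put $b_*=\min(b,1)$ and fix $0<\eta<a+b_*-1$. Constants may now depend on $d,a,b,\eta$. We write $p_t$ for the kernel of $e^{t\Delta}$, and use the same letter for a species and its density. A reaction $\sX+\sX'\to\sX''$ \emph{at rate} $\kappa$ has flux $\kappa\sX\sX'$; in \eqref{smol} this means $2\alpha=\kappa$.

We use two general estimates. Suppose that all diffusion rates $d_\sX$ are at most $1$, and that no product diffuses faster than its reactants. Give the species weights $w_\sX\ge0$ that are subadditive under the reactions, and let $q$ be the weighted sum of any external sources. Since $D^{d/2}p_{Dt}$ increases with $D$, Duhamel's formula gives, as in Lemma 4.1 of \cite{HR},
\begin{equation}\label{hr}
\sum w_\sX d_\sX^{d/2}\sX(t)\le e^{t\Delta}\sum w_\sX\sX(0)+\int_0^te^{(t-s)\Delta}q(s)\,ds .
\end{equation}
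Next, $|x|^{2-d}$ is superharmonic (and constant if $d=2$). So $|x|^{2-d}*\sum w_\sX\sX$ is non-increasing in time when $q=0$. Moreover $p_s\le Cs^{-1}|x|^{2-d}$. Hence, if $0\le g\le A$ and $|x|^{2-d}*g\le B$ at all times, then for $D,t\le1$,
\begin{equation}\label{pot}
\int_0^te^{(t-s)D\Delta}g(s)\,ds\le CBD^{-1}\log(2+A/B).
\end{equation}

\subsection*{A model stage}

The model is a finite system on the time interval $[0,2]$, in which a species of \emph{size} $j$ diffuses at rate $j^{-b}$. The species $\sU,\sS,\sY,\sA,\sA'$ have size $1$, and $\sS_j,\sY_j,\sZ_j$ have size $j+1$. With $\beta'=(1-\beta)/3$, the reactions are
\[
\begin{array}{lll}
\sZ_j+\sY\to\sZ_{j+1},&0\le j<J,&\text{at rate }\kappa_1/(\beta'\delta),\\
\sY_j+\sS\to\sY_{j+1},&0\le j<J,&\text{at rate }\kappa_2/(\beta'\delta),\\
\sS_j+\sA\to\sS_{j+1},&0\le j<R-1,&\text{at rate }\kappa .
\end{array}
\]
Initially only $\sU=u_0$ is present. There are four instantaneous \emph{switches}:
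\begin{itemize}
\item at time $1$, $\sU$ is split into $\sS,\sA,\sY,\sZ_0$ in the proportions $\beta,\beta',\beta',\beta'$;
\item at time $1+\delta$, $\sY$ becomes $\sY_0$;
\item at time $1+2\delta$, $\sS$ becomes $\sS_0$;
\item at time $3/2$, $\sA$ becomes the inert species $\sA'$.
\end{itemize}
The first two reactions remove the seeds $\sS$ everywhere except near the origin. The surviving seeds absorb $\sA$ and slow down. The output is $\sS_{R-1}$.

Let $\mathcal O$ be the set of continuous radial $u_0\ge0$ with $\|u_0-p_1\|_\infty\le\e_0$, where $\e_0$ is a small dimensional constant.

\begin{lemma}\label{model}
One can fix $R,J,\beta,\delta,\kappa,\kappa_1$ and $\bar\kappa$, with $R^{b/2}\ge8$, so that the following holds. For each $u_0\in\mathcal O$ there are $\kappa_2\le\bar\kappa$ and $\nu\in[R^{b_*-1-\eta},1]$ such that
\[
\sup_y\big|\nu^{-1}\sS_{R-1}(R^{-b/2}y,2)-p_1(y)\big|\le\e_0/2 .
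\]
\end{lemma}

\begin{proof}
Put $u=e^\Delta u_0$, $\ell=\log R$, and
\[
\varrho=R^{-b/2}/\ell,\qquad\kappa=R^{\max(b,1)}\ell^2,\qquad\beta=R^{b_*-1}/\ell^2 ,
\]
so that $\kappa\beta\varrho^2=\ell^{-2}$. All limits below are uniform in $u_0\in\mathcal O$.

\smallskip\noindent{\bf Step 1.} Suppose that the third reaction starts at time $1$ from $\sS_0=\beta u\one_{B_\varrho}$ and $\sA=\beta'u$. Let $g=\sum_j\sS_j$. By \eqref{hr}, $g\le CR^{bd/2}$, and also $|x|^{2-d}*g\le C\beta\varrho^2$. By \eqref{pot}, the reaction lowers $\sA$ by at most $C\kappa\beta\varrho^2\ell=C/\ell$. Hence $\sA\ge c$ on $B_1\times[1,3/2]$ when $R$ is large.

After division by $\beta\int_{B_\varrho}u$, the family $(\sS_j)$ is the law of a particle that starts in $B_\varrho$, diffuses at rate $(j+1)^{-b}$, and jumps from $j$ to $j+1$ at rate $\kappa\sA$. Stop this particle when it reaches $j=R-1$, when it leaves $B_1$, or at time $3/2$. Its expected time in each state is at most $C/\kappa$. So its expected running time is at most $CR/\kappa\le C\ell^{-2}$, and its mean squared displacement is at most
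\[
C\kappa^{-1}\sum_{j\le R}j^{-b}\le CR^{-b}/\ell .
\]
With probability tending to one as $R\to\infty$, it therefore reaches $j=R-1$ at time $1+o(1)$ and at distance $o(R^{-b/2})$ from the origin. It then diffuses at rate $R^{-b}$.

Put $\nu=R^{bd/2}\beta\int_{B_\varrho}u\asymp\beta\ell^{-d}$. The sub-probability density $\nu^{-1}\sS_{R-1}(R^{-b/2}\,\cdot\,,3/2)$ converges weakly to $p_{1/2}$. No reaction occurs after time $3/2$, so at time $2$ this density converges uniformly to $p_1$. Fix $R$ so large that the error is at most $\e_0/4$ and $\nu$ is in the stated range.

\smallskip\noindent{\bf Step 2.} The function $u$ is radial, and $\|u-p_2\|_{C^2}\le C\e_0$. Let $u_*$ be its value on $\partial B_\varrho$. Then $u-u_*$ is positive in $B_\varrho$ and negative outside it, and it is bounded away from zero off any neighbourhood of $\partial B_\varrho$. Take $\kappa_2=e^{\kappa_1u_*}$.

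In the time variable $(t-1)/\delta$, the diffusion rates are $O(\delta)$ and the data are Lipschitz. So as $\delta\to0$, the first two reactions converge uniformly to the corresponding ordinary differential equations. In those equations the index $j$ is dominated by a Poisson variable of bounded mean, so the cap $J$ has no effect as $J\to\infty$. In this double limit,
\[
\sY(1+\delta)\to\beta'ue^{-\kappa_1u},\qquad\sS(1+2\delta)\to\beta u\exp\big(-ue^{\kappa_1(u_*-u)}\big).
\]
As $\kappa_1\to\infty$, the last function converges to $\beta u\one_{B_\varrho}$, boundedly, and uniformly off any neighbourhood of $\partial B_\varrho$. It therefore converges in $L^1+L^\infty$.

By Gronwall's inequality, the third reaction depends continuously on bounded data in this norm, and on its starting time. Free diffusion on $[3/2,2]$ upgrades this to continuity in $L^\infty$. It remains to choose $\kappa_1$, then $J$, and then $\delta$.
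\end{proof}

\subsection*{The kernel and the data}

We run one copy of the model for each $k\ge k_0$, where $k_0$ is large. Constants may now depend on the parameters in Lemma \ref{model}, but not on $k_0$. The notation $o(1)$ refers to $k\to\infty$, uniformly in $k_0$.

Each of the seven conversions in the four switches is carried out by absorbing a light particle, which we call a \emph{gate}. Let $\xi_i$ be the model time of conversion $i$, and let $\beta_i$ be its proportion (equal to $1$ except in the splitting). Put
\[
\theta_k=\sum_{k_0\le j<k}2j^{-2},\qquad\theta_{k,i}=\theta_k+\xi_ik^{-2},\qquad L_{k,i}=\lceil k^{12}\theta_{k,i}\rceil,\qquad c_k=e^{-\sqrt k}.
\]
Gate $(k,i)$ is the last member of a \emph{clock}, which consists of the masses $m_{k,i}+j$ for $0\le j\le L_{k,i}$. Every member but the last absorbs monomers at rate $k^{12}$. We take $m_{k,i}\in[k^N,2k^N]$, where $N\ge26$, $Na\ge12$ and $Nb\ge14$.

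Let $s_k$ be the mass of the species $\sU$ of stage $k$, starting from $s_{k_0}=R^{k_0}$. Additivity determines the other masses of stage $k$, and its output is the species $\sU$ of stage $k+1$. A species of size $j$ thus has mass $js_k+O(k^N)$, and $s_k\asymp R^k$.

We can make all masses distinct. The masses introduced at stage $k$ are distinct, nonconstant affine functions of $(m_{k,1},\dots,m_{k,7})$. There are $O(k^{25})$ coincidences to avoid, among these masses and with earlier ones, and each excludes a fraction at most $k^{-N}$ of the choices.

Let $0\le\chi\le1$ be a smooth, radial, compactly supported function equal to $1$ on $B_1$. We take $f_1^0=\chi$ and $f^0_{m_{k,i}}=c_k\chi$. Monomers will take part in no further reaction, so the monomers and the clocks, apart from the gates, form a closed system. It has a solution by truncation in $k$, and $f_1\le1$.

Fix a clock, and write $L$ for its length and $d_j$ for its diffusion rates. Let $c_kh_j$ be its densities, where $h_L$ is computed as though the gate were never consumed. With $h=\sum h_j$, Duhamel's formula gives
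\[
h(t)-e^{td_0\Delta}\chi=\sum_{j<L}\int_0^t\big(e^{(t-s)d_{j+1}\Delta}-e^{(t-s)d_j\Delta}\big)(k^{12}f_1h_j)\,ds .
\]
Each difference has a kernel bounded in modulus by $Ck^{-N}p_{2d_0(t-s)}$. For $t\le1$ it follows that
\begin{equation}\label{htot}
h\le2\ \text{ on }\R^d,\qquad h=1+o(1)\ \text{ on }B_{1/2}.
\end{equation}
Monomers are therefore absorbed at a total rate of at most $C\sum k^{12}c_k\le1$. Consequently, on $[0,1]$, $f_1$ is uniformly Lipschitz in $x$ and H\"older in $t$, and $f_1(0,t)\ge c$. Define
\[
\Theta(t)=\int_0^tf_1(0,s)\,ds,\qquad t_k=\Theta^{-1}(\theta_k),\qquad T_k=\frac{t_{k+1}-t_k}2,\qquad r_k^2=T_ks_k^{-b}.
\]
Then $T_k\asymp k^{-2}$, $T_{k+1}/T_k\to1$, and $t_k\uparrow T^*\le1$.

We complete the data with $f^0_{s_{k_0}}=\nu_{k_0}p_1(\cdot/r_{k_0})$, where $\nu_{k_0}=s_{k_0}^{b_*-1-\eta}$. All other species are initially absent. These data are smooth, radial and admissible.

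In stage $k$, conversion $i$ is the absorption of its gate at rate $k\beta_i/(T_kc_k)$. Each model reaction is given its model rate divided by $T_k\nu_k$. All remaining values of $\alpha$ are zero. The parameter $\kappa_2$ of stage $k$ and the number $\nu_{k+1}$ will be chosen inductively, with
\begin{equation}\label{nu}
cs_k^{b_*-1-\eta}\le\nu_k\le1 .
\end{equation}
Since $1-b_*+\eta<a$, every rate in stage $k$ is then at most $s_k^a$. The clock rates are at most $m_{k,i}^a$. Hence $\alpha(n,m)\le n^a+m^a$.

Each stage is a finite system driven by the clocks and the earlier stages. Solving the stages in turn gives a global, radial weak solution. The initial potential $|x|^{2-d}*\rho^0$ is bounded uniformly in $k_0$. Together with \eqref{hr}, this shows that each species $\sX$ of stage $k$ satisfies
\begin{equation}\label{crude}
\sX\le e^{Ck},\qquad|x|^{2-d}*\sX\le C/s_k .
\end{equation}

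\begin{lemma}\label{gate}
Let $c_k\Gamma_{k,i}$ be the density of gate $(k,i)$. For $t\le1$ we have $\Gamma_{k,i}\le2$. If moreover $|x|\le k^{-6}$, then
\[
\Gamma_{k,i}\le e^{-k^2}\ \text{ when }\Theta(t)\le\theta_{k,i}-k^{-4},\qquad
\Gamma_{k,i}=1+o(1)\ \text{ when }\Theta(t)\ge\theta_{k,i}+k^{-4}.
\]
\end{lemma}

\begin{proof}
For $j<L$, we have $\partial_th_j=d_j\Delta h_j+k^{12}f_1(h_{j-1}-h_j)$, where $h_{-1}=0$. Read this as a backward Kolmogorov equation. It shows that $h_j(x,t)$ is at most the probability of exactly $j$ jumps in time $t$ for a particle that starts at $x$, diffuses at rates at most $k^{-14}$, and jumps at rate $k^{12}f_1(\cdot,t-s)$ at time $s$.

Let $|x|\le k^{-5}$. Except with probability $Ce^{-ck^4}$, the particle stays in $B_{2k^{-5}}$. In that case its number of jumps lies between Poisson variables with means $k^{12}\Theta(t)+O(k^7)$. Thus
\[
h_j(x,t)\le Ce^{-ck^4}\quad\text{if }|j-k^{12}\Theta(t)|\ge k^8/2 .
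\]
Before the window, Duhamel's formula for $h_L$ now gives $h_L\le e^{-k^2}$ on $B_{k^{-6}}$. After the window, $h_L=h-o(1)=1+o(1)$ by \eqref{htot}. Finally, \eqref{pot} and \eqref{crude} bound the consumption of the gate:
\[
0\le h_L-\Gamma_{k,i}\le Ck^{4+Nb}/(c_ks_k)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
In stage $k$, use the variables $y=x/r_k$ and $\xi=(t-t_k)/T_k$, and measure densities in units of $\nu_k$. The time $T^*$ corresponds to some $\xi^*\le Ck$. We prove the following by induction on $k$:
\begin{itemize}
\item[(a)] $|\sU(\cdot,0)-p_1|\le\e_0$ on $B_{k^2}$;
\item[(b)] the rate at which $\sU$ is produced is at most $k^{-2}$ on $B_{k^2}\times[0,\xi^*]$.
\end{itemize}
Both hold for $k=k_0$. Assume them for $k$. Let $u_0\in\mathcal O$ be $\sU(\cdot,0)$ truncated between $p_1-\e_0$ and $p_1+\e_0$. It does not depend on the value of $\kappa_2$ in stage $k$. Take $\kappa_2$ and $\nu$ from Lemma \ref{model}, and put $\nu_{k+1}=\nu\nu_k$. This maintains \eqref{nu}.

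\smallskip\noindent{\bf Step 1.} \emph{Local bounds.} Every species of the stage other than $\sU$ descends from a gate reaction. Apply \eqref{hr} to these species, with the sizes as weights. By Lemma \ref{gate} and \eqref{crude}, they are at most $e^{-k^2/2}$ on $B_{k^2}$ at $\xi=0$. Now apply \eqref{hr} to the whole stage, starting from $\xi=0$ and using (a) and (b). It shows that all densities are at most $C$ on $B_{k^2/2}\times[0,\xi^*]$. Indeed, the contribution from outside $B_{k^2}$ is at most $e^{Ck-ck^3}$.

\smallskip\noindent{\bf Step 2.} \emph{Comparison with the model.} On $B_{k^2/2}\times[0,2]$, the stage differs from the model in three ways.
\begin{itemize}
\item The diffusion rates differ by $o(1)$.
\item There are sources and losses of size $o(1)$, due to (b) and to the gates of stage $k+1$, which are not yet open.
\item The conversion $i$ of a species $\sX$ has flux $k\beta_i\Gamma_{k,i}\sX$ and is not instantaneous.
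\end{itemize}
By Lemma \ref{gate}, $\Gamma_{k,i}$ passes from below $e^{-k^2}$ to $1+o(1)$ in a window of length $O(k^{-2})$ at time $\xi_i+o(1)$. Only a fraction $O(1/k)$ of $\sX$ is converted in this window. Extend the window by $k^{-1/2}$.

Suppose that, at the start of the window, the densities are within $o(1)$ of those of the model, which are uniformly Lipschitz in $y$. During the extended window, diffusion and the bounded reactions have an effect $o(1)$. Meanwhile $\sX$ decays to $o(1)$ and is transferred in the proportions $\beta_i+o(1)$. So the densities are again within $o(1)$ of the model after the switch. Outside the windows, the time-integrated flux through the gates is $o(1)$, and Duhamel's formula with Gronwall's inequality keeps the difference $o(1)$.

This makes nine comparisons in all. Shrinking the radius by $k^2/40$ in each one makes the influence of the bounded lateral boundary values $o(1)$. Hence, on $B_{k^2/4}$ at $\xi=2$, the output is within $o(1)$ of the model output. Since $r_{k+1}/r_k\to R^{-b/2}\le1/8$, Lemma \ref{model} gives (a) for $k+1$.

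\smallskip\noindent{\bf Step 3.} \emph{Late production.} Once its gates are open, $\sU$ is removed at rate at least $k/2$. By (b), $\sU\le Ck^{-3}$ on $B_{k^2/3}\times[5/4,\xi^*]$. There $\sA$ is thus produced at rate at most $Ck^{-2}$, and after time $3/2+o(1)$ it too is removed at rate at least $k/2$. So $\sA\le Ck^{-3}$ on $B_{k^2/4}\times[2,\xi^*]$. On this set the output is produced at rate $\kappa\sA\sS_{R-2}\le Ck^{-3}$. The change of units costs only a constant factor, so (b) holds for $k+1$.

\smallskip\noindent{\bf Final Step.} By (a), $f_{s_k}(\cdot,t_k)\ge c\nu_k$ on $B_{r_k}$. By \eqref{nu}, and because $\eta<b_*$, we have $s_k\nu_k\to\infty$. Each $f_{s_k}$ is continuous, so $X_1\notin L^\infty(\R^d\times[0,T^*])$. Finally, for $p>1+bd/2$,
\[
\int X_p(x,t_k)\,dx\ge cs_k^p\nu_kr_k^d\ge ck^{-d}s_k^{p-1-bd/2}\to\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} J. M. Ball and J. Carr, The discrete coagulation-fragmentation equations: existence, uniqueness, and density conservation, \emph{J. Stat. Phys.} 61 (1990), 203--234.
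\bibitem{B} H. Bouton, Absence of gelation and regularity for coagulation-fragmentation-diffusion equations with critical coagulation rate in low dimension, arXiv:2609.22399.
\bibitem{BDD} H. Bouton, L. Desvillettes and H. Dietert, Global strong solutions for the triangular Shigesada--Kawasaki--Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions, arXiv:2503.08186.
\bibitem{BDF} M. Breden, L. Desvillettes and K. Fellner, Smoothness of moments of the solutions of discrete coagulation equations with diffusion, arXiv:1511.05733.
\bibitem{CDF1} J. A. Ca\~nizo, L. Desvillettes and K. Fellner, Regularity and mass conservation for discrete coagulation-fragmentation equations with diffusion, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 639--654.
\bibitem{CDF2} J. A. Ca\~nizo, L. Desvillettes and K. Fellner, Absence of gelation for models of coagulation-fragmentation with degenerate diffusion, \emph{Nuovo Cimento C} 33 (2010), 79--86.
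\bibitem{FMT} K. Fellner, J. Morgan and B. Q. Tang, Global classical solutions to quadratic systems with mass control in arbitrary dimensions, arXiv:1808.01315.
\bibitem{HR} A. Hammond and F. Rezakhanlou, Moment bounds for the Smoluchowski equation and their consequences, \emph{Comm. Math. Phys.} 276 (2007), 645--670; arXiv:math/0610090.
\bibitem{N1} J. R. Norris, Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent, \emph{Ann. Appl. Probab.} 9 (1999), 78--109.
\bibitem{N2} J. R. Norris, Measure solutions for the Smoluchowski coagulation-diffusion equation, arXiv:1408.5228.
\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, \emph{SIAM J. Math. Anal.} 28 (1997), 259--269.
\bibitem{R} F. Rezakhanlou, Pointwise bounds for the solutions of the Smoluchowski equation with diffusion, \emph{Arch. Ration. Mech. Anal.} 212 (2014), 1011--1035.
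\bibitem{T} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, \emph{J. Amer. Math. Soc.} 29 (2016), 601--674.
\end{thebibliography}
\end{document}
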